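\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Res}{{\rm Res}\,}
\newcommand{\sRes}{{\rm sRes}\,}
\newcommand{\str}{{\rm str}\,}
\newcommand{\End}{{\rm End}\,}
\newcommand{\head}[1]{\bigskip\noindent{\large\bf #1}\par\nobreak\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Fermionic Lax Operators for the sAKNS and\\ Constrained Super KP Hierarchies}

\bigskip
{\large ABSTRACT}
\end{center}

We show that every constrained super KP hierarchy with a bosonic Lax operator
$L=\pa^p+\cdots+\Phi D^{-1}\Psi$, of any order and any matrix size, also has a
fermionic Lax operator, $\Lambda=D+\Psi\pa_{t_p}^{-1}\Phi$. We relate the
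flows and the residues of the two descriptions to all orders. For the
supersymmetric AKNS (sAKNS) hierarchy this proves the residue identity
conjectured by Aratyn and Das. For $p=1$ we also show that each of the two
operators is dressed by the moments of the other, and we obtain all the
nonlocal fermionic charges from $\Lambda$ in closed form. Finally, for scalar
$L$, we classify the monic, local, homogeneous fermionic Lax operators in the
original superspace. Nontrivial ones exist only for $p=1$, where they correspond
to representations of a matrix superalgebra, and sAKNS is the only one of these
hierarchies with a nontrivial scalar one.

\head{1. Introduction:}

The AKNS hierarchy [1-2] can be generated from the scalar Lax operator
$\pa+q\pa^{-1}r$. Its supersymmetric extension, the sAKNS hierarchy [3], is a
reduction of the even flows of the super KP hierarchy [4], with the bosonic Lax
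operator
\begin{equation}
L=D^2+\phi D^{-1}\psi . \label{L0}
\end{equation}
Here $D=\pa_\theta+\theta\pa_x$, the superfield $\phi$ is bosonic and $\psi$ is
fermionic. Aratyn and Das [5] found that the same equations also come from a
fermionic operator,
\begin{equation}
\hat\Lambda=D+\phi D^{-2}\psi ,\qquad
\frac{\pa\hat\Lambda}{\pa t_n}=[(\hat\Lambda^{2n})_+,\hat\Lambda] .\label{AD}
\end{equation}
They supported this with the low order flows and a comparison of the matrix
linear problems of [6], and they knew of no other hierarchy with two such
descriptions. They left three questions about $\hat\Lambda$ open. The first is
to relate it directly to $L$. The second is their conjecture
\begin{equation}
\Res\hat\Lambda^{2n}=-(D\,\sRes L^n) ,\label{conj}
\end{equation}
which they checked up to $n=4$. The third is to obtain from it the nonlocal
fermionic charges $Q_n=(-1)^{n+1}{\rm sTr}\,L^{n+1/2}$, which are of the type
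studied in [7-8].

Much has since been learnt about constrained super KP hierarchies. Their
Hamiltonian structures were derived in [9], and their Darboux-B\"acklund
solutions and additional symmetries in [10-11]. In [11] the root of a bosonic
Lax operator is used as a fermionic one, but that root is nonlocal in the
fields. Nonlocal charges were treated in the zero curvature formalism in [12].
For a related $N=2$ family, the pseudodifferential and matrix formulations were
proved equivalent in [13]. To our knowledge the three questions have remained
open.

The closest earlier idea to ours is bosonic. Aratyn, Nissimov and Pacheva [14]
showed that the ghost flows of KP have a dual Lax operator, pseudodifferential
in a ghost time, whose dressing operator is built from eigenfunctions of the
original one. In constrained KP, sums of ghost flows are isospectral flows [15]
(see [16] for the multicomponent setting). We take from this work the idea of
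using a time as the space variable. The passage between two Schur complements,
which underlies our construction, is familiar from the duality of [17].

In this paper we answer the three questions, extend the fermionic description to
all orders and matrix sizes, and determine in what sense sAKNS is unique. In
section 2, we define the hierarchies. In section 3, we construct their fermionic
Lax operators and compare the flows and residues. In section 4, we specialize to
first order and prove (\ref{AD}) and (\ref{conj}) for all $n$. In section 5, we
obtain the dressing operators and the nonlocal charges. In section 6, we
classify the local fermionic Lax operators. Section 7 contains our conclusions.

\head{2. The Constrained Systems:}

Let $V_1$ and $V_2$ be finite dimensional complex superspaces and let $p\ge1$.
We consider the even operator
\begin{equation}
L=\pa^p+\sum_{j=0}^{2p-3}u_jD^j+\Phi D^{-1}\Psi ,\qquad \pa=D^2 .\label{L}
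\end{equation}
The $u_j$ take values in $\End V_1$, the even matrix $\Phi$ in
${\rm Hom}(V_2,V_1)$, and the odd matrix $\Psi$ in ${\rm Hom}(V_1,V_2)$. Their
entries and all their $D$-derivatives freely generate a supercommutative algebra
$\cF$. We work in
\[
\cA=\cF\otimes\End(V_1\oplus V_2),
\]
so that all products make sense; the trivial block $\pa^p$ of $L$ on $V_2$ plays
no role. The supertrace is $\str(f\otimes E)=f\,\str E$. It commutes with $D$
and vanishes on graded commutators.

We call $L$ scalar if $V_1={\mathbb C}^{1|0}$. In that case let $M=\dim V_2$,
and label the basis of $V_1$ by $0$ and that of $V_2$ by $i=1,\dots,M$. With
$\Phi=\sum\phi_ie_{0i}$ and $\Psi=\sum(-1)^{|i|}e_{i0}\psi_i$, the last term of
(\ref{L}) is $\sum\phi_iD^{-1}\psi_i$. The sAKNS hierarchy is the case $p=M=1$.
(The two parities of $V_2$ give formally adjoint forms of it.)

Let $\cP=\cA((D^{-1}))$. The subscripts $\pm$ denote the parts with nonnegative
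and negative powers of $D$, and $\sRes$ is the coefficient of $D^{-1}$. We write
$(Df)$ and $f'$ for derivatives of $f$; on an operator they are taken
coefficientwise. For $B\in\cA[D]$ and $f\in\cA$, the left and right actions
$B(f)$ and $(f)B$ are the elements of $\cA$ defined by
\begin{equation}
Bf\in B(f)+\cA[D]\,D ,\qquad fB\in (f)B+D\,\cA[D] .\label{act}
\end{equation}

Put $P=L^{1/p}=\pa+O(D^{-1})$ and $B_k=(P^k)_+$. The flows $\pa_k=\pa/\pa t_k$,
$k\ge1$, are
\begin{equation}
\pa_kL=[B_k,L],\qquad \pa_k\Phi=B_k(\Phi),\qquad \pa_k\Psi=-(\Psi)B_k .
\label{flows}
\end{equation}
These are consistent, because $[B_k,L]=-[(P^k)_-,L]$ has order at most $2p-3$
and negative part $B_k(\Phi)D^{-1}\Psi-\Phi D^{-1}(\Psi)B_k$. As usual [18],
they imply $\pa_kP=[B_k,P]$ and
\begin{equation}
\pa_kB_l-\pa_lB_k=[B_k,B_l] .\label{ZS}
\end{equation}
The $\pa_k$ are therefore commuting even derivations of $\cA$, which commute
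with $D$, and $\pa_1=\pa$. We will also need the differential operators
\begin{equation}
C_k=(D^{-1}\Psi B_k)_+ ,\qquad\mbox{for which}\qquad
\Psi B_k=DC_k+(\Psi)B_k .\label{C}
\end{equation}

\head{3. The Fermionic Lax Operator:}

Let $\eta$ be the operator of differentiation along $t_p$, so that
$\eta a=a\eta+\pa_pa$ and $\eta D=D\eta$. Let $\cQ=\cA((\eta^{-1}))$. In $\cQ$
we define the parts $\pm$ and the actions (\ref{act}) with $\eta$ in place of
$D$, and $\Res$ is the coefficient of $\eta^{-1}$. The fermionic Lax operator is
\begin{equation}
\Lambda=D+A ,\qquad A=\Psi\eta^{-1}\Phi .\label{Lam}
\end{equation}
Every $G\in\cQ[D]$ has a unique remainder $\langle G\rangle\in\cQ$ modulo the
left ideal $\cQ[D]\Lambda$. It is computed by iterating
\begin{equation}
\langle DY\rangle=(DY)-(-1)^{|Y|}YA ,\qquad Y\in\cQ .\label{rem}
\end{equation}
We define the even operators
\begin{equation}
X_k=-\langle C_k\eta^{-1}\Phi\rangle\in\cQ_- ,\qquad K=-\eta+X_p .\label{XK}
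\end{equation}
All their coefficients are differential polynomials in the fields.

{\it We claim that, for all $p,k,n\ge1$, the flows (\ref{flows}) satisfy}
\begin{equation}
\pa_k\Lambda=[X_k,\Lambda],\qquad \pa_kK=[X_k,K],\qquad [K,\Lambda]=0 ;
\label{Ra}
\end{equation}
{\it that $X_{np}=(K^n)_-$, so that the flows generated by the integer powers of
$L$ take the standard form}
\begin{equation}
\pa_{np}\Lambda=-[(K^n)_+,\Lambda],\quad
\pa_{np}\Phi=(\Phi)(K^n)_+ ,\quad
\pa_{np}\Psi=-(K^n)_+(\Psi) ;\label{Rb}
\end{equation}
{\it and that the residues are related by}
\begin{equation}
\pa_p\,\str\sRes L^n=(D\,\str\Res K^n) .\label{Rc}
\end{equation}
Thus the residues on the fermionic side are the fluxes, along $t_p$, of the
conserved densities on the bosonic side.

\medskip
To prove this, we place both operators in a single linear problem. Let
$\cR=\cA[D,\eta]$, and let $\cM$ be the left $\cR$-module with two even
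generators $\chi,\sigma$ and the relations
\begin{equation}
\eta\chi=-\Phi\sigma ,\qquad D\sigma=\Psi\chi .\label{rel}
\end{equation}
We can solve (\ref{rel}) for either generator. Make $\cP$ an $\cR$-module by
letting $\cA[D]$ act by left multiplication and $\eta\cdot X=\pa_pX-XL_-$. Make
$\cQ$ an $\cR$-module by $r\cdot Y=\langle rY\rangle$. Then there are
$\cR$-linear maps
\[
\begin{array}{lll}
\pi:\cM\to\cP, & \pi(\chi)=1, & \pi(\sigma)=D^{-1}\Psi,\\
\tilde\pi:\cM\to\cQ, & \tilde\pi(\chi)=-\eta^{-1}\Phi, & \tilde\pi(\sigma)=1,
\end{array}
\]
since both pairs of images obey (\ref{rel}). The relations also give
\begin{equation}
D\eta^j\sigma\in\cA\chi+\sum_{i<j}\cA\eta^i\sigma ,\qquad
\eta D^j\chi\in\cA\sigma+\sum_{i<j}\cA D^i\chi .\label{tri}
\end{equation}
Hence every element of $\cM$ lies in $\cA[D]\chi+\cA[\eta]\sigma$. The action of
$\eta$ preserves $\cP_-$ and that of $D$ preserves $\cQ_-$. Therefore
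$\pi(\cA[\eta]\sigma)\subset\cP_-$ and $\tilde\pi(\cA[D]\chi)\subset\cQ_-$. It
follows that the two components of any $m\in\cM$ are unique, and that
\begin{equation}
m=\pi(m)_+\,\chi+\tilde\pi(m)_+\,\sigma .\label{dec}
\end{equation}

Next we lift the flows to $\cM$ by
\[
\nabla_k(rm)=(\pa_kr)m+r\nabla_km ,\qquad
\nabla_k\chi=B_k\chi,\qquad \nabla_k\sigma=C_k\chi .
\]
We must check that this respects (\ref{rel}). Applied to $D\sigma-\Psi\chi$ it
gives $(DC_k-\pa_k\Psi-\Psi B_k)\chi$, which vanishes by (\ref{flows}) and
(\ref{C}). For the other relation, write $B_k\Phi=B_k(\Phi)+G_kD$ with
$G_k\in\cA[D]$. Then
\begin{equation}
\eta B_k\chi=(\pa_pB_k-G_k\Psi)\chi-B_k(\Phi)\sigma .\label{etaB}
\end{equation}
Since $G_k\Psi=(B_kL_-)_+$ and $\Phi C_k=(L_-B_k)_+$, we find
\[
\nabla_k(\eta\chi+\Phi\sigma)=\big(\pa_pB_k+[L_-,B_k]_+\big)\chi .
\]
This vanishes by the positive part of $\pa_pP^k=-[L_-,P^k]$.

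In the two realizations, $\nabla_k$ acts as
\begin{equation}
\pi(\nabla_km)=\pa_k\pi(m)+\pi(m)B_k ,\qquad
\tilde\pi(\nabla_km)=\pa_k\tilde\pi(m)+\tilde\pi(m)X_k .\label{nab}
\end{equation}
Indeed, let $\Delta(m)$ be the difference of the two sides of the first
equation. It is $\cA[D]$-linear and $\Delta(\chi)=0$. By (\ref{tri}) and
induction on $j$, we have $D\Delta(\eta^j\sigma)=0$. As $D$ is invertible in
$\cP$, we get $\Delta=0$. For the second equation, the difference is
$\cA[\eta]$-linear and vanishes on $\sigma$, because $\tilde\pi(C_k\chi)=X_k$.
The same induction, now with $\eta$ invertible in $\cQ$, shows that it vanishes
on every $D^j\chi$.

The spectral parameter is the map $\lambda=\nabla_p-\eta$, which is
$\cR$-linear. From (\ref{nab}) and $B_p=L_+$, we obtain
\begin{equation}
\pi(\lambda m)=\pi(m)L ,\qquad \tilde\pi(\lambda m)=\tilde\pi(m)K .\label{lam}
\end{equation}
So $L$ and $K$ represent one and the same endomorphism of $\cM$. The claims now
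follow quickly.

Take $m=D\sigma$ in the second equation of (\ref{nab}). As
$\tilde\pi(D\sigma)=-A$, it reads
\begin{equation}
(DX_k)-X_kA=-\pa_kA-AX_k ,\label{Aeq}
\end{equation}
which is $\pa_k\Lambda=[X_k,\Lambda]$. For $k=p$ the left side is
$[\eta,\Lambda]$, so $[K,\Lambda]=0$. The commutator $[\nabla_k,\nabla_p]$ is
$\cR$-linear and sends $\chi$ and $\sigma$ into $\cA[D]\chi$. Its image is
annihilated by $\pi$, by (\ref{nab}) and (\ref{ZS}). Since $\pi$ is injective on
$\cA[D]\chi$, the commutator is zero. Hence
$\nabla_k\lambda\sigma=\lambda\nabla_k\sigma$, and applying $\tilde\pi$ gives
$\pa_kK+KX_k=X_kK$. This proves (\ref{Ra}).

Put $\tilde B_n=(K^n)_+$ and $\tilde C_n=(\eta^{-1}\Phi K^n)_+$, so that
$\Phi\tilde B_n=\eta\tilde C_n+(\Phi)\tilde B_n$. Equations (\ref{dec}) and
(\ref{lam}) give
\begin{equation}
\lambda^n\chi=B_{np}\chi-\tilde C_n\sigma ,\qquad
\lambda^n\sigma=C_{np}\chi+\tilde B_n\sigma .\label{pow}
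\end{equation}
Applying $\tilde\pi$ to the second equation gives $K^n=X_{np}+\tilde B_n$. Thus
$X_{np}=(K^n)_-$, and the first equation of (\ref{Rb}) follows from (\ref{Ra}).
The pair (\ref{pow}) satisfies (\ref{rel}), because $\lambda$ is $\cR$-linear.
By (\ref{etaB}), the $\sigma$-component of
$\eta\lambda^n\chi+\Phi\lambda^n\sigma=0$ is
\[
-B_{np}(\Phi)-\eta\tilde C_n+\Phi\tilde B_n=0 .
\]
The $\chi$-component of $D\lambda^n\sigma-\Psi\lambda^n\chi=0$ is
\[
DC_{np}+\tilde B_n(\Psi)-\Psi B_{np}=0 .
\]
These say that $B_{np}(\Phi)=(\Phi)\tilde B_n$ and
$(\Psi)B_{np}=\tilde B_n(\Psi)$, which completes the proof of (\ref{Rb}).

Finally, a product of two operators of negative order has no residue. Using
$\pa_pL^n=[L^n,L_-]$ and $\sRes L=-\Phi\Psi$, we get
\[
\pa_p\,\sRes L^n=\sRes[B_{np},L]=-\pa_{np}(\Phi\Psi) .
\]
The residue of (\ref{Aeq}) for $k=np$ is
\[
(D\,\Res K^n)=-\pa_{np}(\Psi\Phi) .
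\]
Since $\str\Phi\Psi=\str\Psi\Phi$, equation (\ref{Rc}) follows.

\medskip
As an example, take $L=\pa^2+\alpha D+u+\phi D^{-1}\psi$ with $\alpha$
fermionic. Then
\[
\pa_2\phi=\phi''+\alpha(D\phi)+u\phi ,\qquad
\pa_2\psi=-\psi''+(D(\psi\alpha))-u\psi ,
\]
and $\Lambda=D+\psi\pa_{t_2}^{-1}\phi$. Here
$C_2=D\circ(\psi\pa-\psi')+\psi\alpha$, so that
\[
\Res K=-C_2(\phi)=(D(\psi'\phi-\psi\phi'))-\psi\alpha\phi .
\]
The two field equations give $-\pa_2(\phi\psi)=(D\,\Res K)$, in agreement with
(\ref{Rc}).

\head{4. The sAKNS Hierarchy and the Residue Conjecture:}

Let $p=1$. Then $\pa_p=\pa$, so the substitution $\eta\to\pa$ is a homomorphism
$\cQ[D]\to\cP$, which is injective on $\cQ$ and respects the parts $\pm$. We
make this substitution and use the same letters:
\begin{equation}
L=\pa+\Phi D^{-1}\Psi ,\qquad \Lambda=D+\Psi\pa^{-1}\Phi .\label{pair}
\end{equation}
Up to sign, these are the two Schur complements of
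$\left(\begin{smallmatrix}\pa&\Phi\\ \Psi&-D\end{smallmatrix}\right)$, and they
are intertwined by $L\,\pa^{-1}\Phi=\Phi D^{-1}\Lambda$.

We have $C_1=D\circ\Psi$, so $C_1\chi=D^2\sigma$. Two applications of
(\ref{rem}) give $X_1=-(DA)-A^2$, that is,
\begin{equation}
K=-\big(\pa+(DA)+A^2\big)=-\Lambda^2 .\label{KL}
\end{equation}
Consequently, {\it for every matrix size and every $n\ge1$, the flows of $L$
are}
\begin{equation}
\begin{gathered}
\pa_n\Lambda=(-1)^{n+1}[(\Lambda^{2n})_+,\Lambda],\\
\pa_n\Phi=(-1)^n(\Phi)(\Lambda^{2n})_+ ,\qquad
\pa_n\Psi=(-1)^{n+1}(\Lambda^{2n})_+(\Psi),
\end{gathered}\label{p1}
\end{equation}
{\it and the densities satisfy}
\begin{equation}
\str\Res\Lambda^{2n}=(-1)^n(D\,\str\sRes L^n) .\label{res1}
\end{equation}
Equation (\ref{p1}) is (\ref{Rb}). By (\ref{Rc}), the difference of the two
sides of (\ref{res1}) is annihilated by $D$. The kernel of $D$ in $\cF$ consists
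of the constants, and both sides vanish when the fields do, so they are equal.
For instance, either operator gives
\[
\pa_2\Phi=\Phi''+2\Phi\,(D(\Psi\Phi)),\qquad
\pa_2\Psi=-\Psi''-2(D(\Psi\Phi))\,\Psi .
\]

To recover the form used in [5], take $V_1=V_2={\mathbb C}^{1|0}$. The formal
adjoint on $\cF((\pa^{-1}))$ is defined by $\pa^\dagger=-\pa$, $f^\dagger=f$ and
$(XY)^\dagger=(-1)^{|X||Y|}Y^\dagger X^\dagger$. It respects the parts $\pm$,
commutes with the coefficientwise action of $D$, and reverses the sign of
$\Res$. We have $\hat\Lambda=D-A^\dagger$, and (\ref{KL}) gives
$K^\dagger=\hat\Lambda^2$. The adjoint of
$\pa_nA=(D\tilde B_n)-[\tilde B_n,A]$ is exactly (\ref{AD}). Moreover,
\[
\Res\hat\Lambda^{2n}=-\Res K^n=-(D\,\sRes L^n) .
\]
{\it This proves the conjecture (\ref{conj}) for all $n$.}

\head{5. Dressing Operators and Nonlocal Charges:}

We keep $p=1$. In this section the components of $\Phi$ and $\Psi$ are Schwartz
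functions of $x$ with values in a finite dimensional Grassmann algebra, and they
depend smoothly on the times. The coefficients of our operators are superfields
with Schwartz $x$-derivative. Taking their limits at $x=\pm\infty$ is then a
homomorphism of operator algebras. On Schwartz superfields we set
\[
\Lambda(f)=(Df)+\Psi\int_{-\infty}^x\Phi f ,\qquad
L(f)=f'+\Phi\,\Big(D\int_{-\infty}^x\Psi f\Big) .
\]
Define the moments
\[
m_k=\int_{-\infty}^x\Phi\,\Lambda^k(\Psi) ,\qquad
\tilde m_k=\Big(D\int_{-\infty}^x\Psi\,L^k(\Phi)\Big) ,\qquad k\ge0 .
\]
{\it Each operator is dressed by the moments of the other.} That is, with
$\epsilon_k=(-1)^{k(k+1)/2}$,
\begin{align}
L&=W\pa W^{-1}, & W&=1+\sum_{k\ge0}\epsilon_k\,m_k\,D^{-k-1},\label{W}\\
\Lambda&=\tilde WD\tilde W^{-1}, &
\tilde W&=1-\sum_{k\ge0}(-1)^k\,\tilde m_k\,\pa^{-k-1} .\label{Wt}
\end{align}

To verify (\ref{W}), put $\Psi_k=\Lambda^k(\Psi)$, which has parity $k+1$, and
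$Z=-\sum\epsilon_k\Psi_kD^{-k-1}$. Since $\epsilon_{k+1}=(-1)^{k+1}\epsilon_k$,
the operator product $DZ$ is
\[
DZ=\Psi+\sum_{k\ge0}\epsilon_k\big(\Psi_{k+1}-(D\Psi_k)\big)D^{-k-1}=\Psi W .
\]
Hence $[\pa,W]=-\Phi Z=-\Phi D^{-1}\Psi W$, which is $LW=W\pa$. Similarly,
$\tilde Z=\sum(-1)^kL^k(\Phi)\pa^{-k-1}$ satisfies $\pa\tilde Z=\Phi\tilde W$.
Hence $[D,\tilde W]=-\Psi\tilde Z=-A\tilde W$, which is (\ref{Wt}).

Let us write the complete moments of $\Lambda$ as
\begin{equation}
I_k=\int_{-\infty}^{\infty}dx\;\Phi\,\Lambda^k(\Psi)=\mu_k+\theta\nu_k .
\label{I}
\end{equation}
{\it All the matrices $\mu_k$ and $\nu_k$ are conserved under all the flows.}
Indeed, the Lax equation shows that $W^{-1}(\pa_nW+(L^n)_-W)$ commutes with
$\pa$. Its coefficients are thus independent of $x$, and they vanish at
$-\infty$. So $\pa_nW=-(L^n)_-W$. At $+\infty$ the operator $(L^n)_-$ vanishes,
and therefore $\pa_nI_k=0$.

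The charges
\[
Q_n=(-1)^{n+1}\int dx\int d\theta\;\str\sRes L^{n+1/2}
\]
require a choice of square root. We take $L^{1/2}=WDW^{-1}$. It is the only odd
square root that tends to $D$ at $-\infty$, since any such root, conjugated by
$W^{-1}$, commutes with $\pa$ and so equals its limit $D$.

A super pseudodifferential operator acts on $f=f_0+\theta f_1$ as a $2\times2$
matrix $(X_{ab})_{a,b=0,1}$ of ordinary ones, and this correspondence respects
products. Writing $z$ for the symbol of $\pa$, the operator $D$ becomes
$J=\left(\begin{smallmatrix}0&1\\ z&0\end{smallmatrix}\right)$. The limit of $W$
at $+\infty$ is $1+\sum_j(-1)^j(I_{2j}D-I_{2j+1})\pa^{-j-1}$, and it becomes
\begin{equation}
T(z)=1+\sum_{j\ge0}\frac{(-1)^j}{z^{j+1}}
\begin{pmatrix}-\mu_{2j+1}&\mu_{2j}\\
-z\mu_{2j}-\nu_{2j+1}&\ \nu_{2j}-\mu_{2j+1}\end{pmatrix} .\label{T}
\end{equation}
{\it The nonlocal charges are the following polynomials in the moments of
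$\Lambda$:}
\begin{equation}
\sum_{n\ge0}(-1)^{n+1}Q_n\,z^{-n-1}=\str\big(N_{10}+zN_{01}\big),\qquad
N=T^{-1}\frac{dT}{dz} .\label{Q}
\end{equation}

To prove this, put $\tau(X)=\str(X_{00}+X_{11})$. Write an odd operator as
$X=X_0+X_1D$, where $X_a=X_a^0+\theta X_a^1$ is a series in $\pa$. Then
$X_{00}=X_0^0$ and $X_{11}=X_1^1-X_0^0$, so that
\[
\int d\theta\;\str\sRes X=\tau(\Res X) .
\]
The $(a,b)$ entry of an even operator has parity $a+b$, and that of an odd
operator has parity $a+b+1$. Hence $\tau(gh)=\tau(hg)$ whenever $g$ is a matrix
coefficient of an even operator and $h$ one of an odd operator. We can therefore
use Adler's computation [19]. With $k=i+j+1$, it gives
\[
\tau\big(\Res[g\pa^i,h\pa^j]\big)=\pa_x\Big(\binom{i}{k}
\sum_{l=0}^{k-1}(-1)^l\,\tau\big(g^{(l)}h^{(k-1-l)}\big)\Big)
\]
for $k\ge1$, and zero otherwise. At $x=\pm\infty$ only the terms with $k=1$
survive in the bracket, and they equal $i\,\tau(gh)$. Now apply this to
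\[
[W,D^{2n+1}W^{-1}]=L^{n+1/2}-D^{2n+1} .
\]
The integral over $x$ converges. There is no contribution from $-\infty$, where
$W=1$. The contribution from $+\infty$ is the coefficient of $z^{-1}$ in
\[
\tau\Big(\frac{dT}{dz}\,z^nJ\,T^{-1}\Big)=z^n\tau(NJ)
=z^n\,\str(N_{10}+zN_{01}) .
\]
Since $N=O(z^{-2})$, this proves (\ref{Q}).

\medskip
For the sAKNS hierarchy, the first two terms of (\ref{Q}) are
\[
Q_0=\mu_0 ,\qquad Q_1=\mu_2+\nu_1+\mu_0(\nu_0-\mu_1) .
\]
To compare with [5], put $\alpha=\phi\psi$ and $m=m_0$, so that
$\Lambda(\psi)=(D\psi)+\psi m$. Integrating $(mm_1)'$ and $(m(Dm))'$ gives, at
$\theta=0$,
\[
\mu_2-\mu_0\mu_1=\int dx\,\big(\phi\psi'-\alpha(Dm)\big),\qquad
\mu_0\nu_0=\int dx\,\big(\alpha(Dm)+m(D\alpha)\big).
\]
Also $\nu_1=\int dx\,d\theta\,(\phi(D\psi)+\alpha m)$. Therefore
\[
Q_1=\int dx\,d\theta\,\Big[\phi(D\psi)+\tfrac12(Dm)^2
-(D^{-1}(\phi'\psi))+2\alpha m\Big] ,
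\]
which is the expression obtained from $L$ in [5].

\head{6. Uniqueness:}

For $p\ge2$, the operator (\ref{Lam}) is pseudodifferential in $t_p$ and not in
$x$. For $M\ge2$, it is a matrix even if $L$ is scalar. We now show that neither
feature can be avoided.

Let $L$ be scalar, with any $p$ and $M$. Let $\cF^0\subset\cF$ be spanned by the
monomials with equally many factors of type $\phi$ and of type $\psi$. (This is
invariance under the scaling flow $t_0$ of [5].) Give weight $1$ to $D$, weight
$2p-j$ to $u_j$, and weight $2p+1$ to each $\phi_i\psi_l$. Then $\cF^0$ has no
elements of weight $1$ or $2$. Let $\cB$ be any unital associative superalgebra
of constants. We will use repeatedly that $D$ and $\pa$ are injective on the
elements of $\cF^0\otimes\cB$ of positive weight.

By a {\it local fermionic Lax operator} we mean an odd operator
$\Gamma=D^r+\sum_{j\ge1}g_jD^{r-j}$, with $r$ odd and positive and
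$g_j\in\cF^0\otimes\cB$ of weight $j$, such that the flows (\ref{flows}) satisfy
\begin{equation}
\pa_k\Gamma=(-1)^{k+1}[(\Gamma^{2k/r})_+,\Gamma],\qquad k\ge1 .\label{G}
\end{equation}
The sign is that of (\ref{p1}). It is removed by taking formal adjoints, which
replaces $\cB$ by its opposite algebra.

{\it For $p\ge2$ the only such operator is $D^r$. For $p=1$ they are exactly the
operators
\begin{equation}
\Gamma=\big(D+\rho(\Psi\pa^{-1}\Phi)\big)^r ,\label{class}
\end{equation}
where $\rho:\End V_2\to\cB$ is a homomorphism of superalgebras, not necessarily
unital.}

Since $\End V_2$ is simple, a nonzero $\rho$ is injective. A nontrivial matrix
$\Gamma$ therefore has size at least $M$. In particular, a nontrivial scalar
$\Gamma$ exists only for $p=M=1$, the sAKNS hierarchy, and it is then a power of
$\Lambda$.

That (\ref{class}) solves (\ref{G}) follows by applying $\rho$ to (\ref{p1}),
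after adjoining a unit to $\End V_2$. We prove the converse in four steps.

\medskip
First, we reduce $\Gamma$ to the form $D+\sum_{j\ge1}\alpha_j\pa^{-j}$. An odd
variation of a monic first order odd operator, with leading coefficient $a$,
changes its $r$-th power with leading coefficient
$\sum_{i=0}^{r-1}(-1)^{i|a|}a$. This is $ra$ or $a$. Hence $\Gamma$ has a unique
monic odd $r$-th root, which is local and homogeneous. The root is annihilated
by any even derivation that annihilates $\Gamma$, so it satisfies (\ref{G}). We
may thus assume $r=1$.

By weights, $\Gamma=D+O(D^{-2})$, and so $\cL=\Gamma^2=\pa+O(D^{-2})$. Taking
$\sRes$ in the equation for $\cL$ gives
\[
0=\pa_k\,\sRes\cL=(-1)^{k+1}(\sRes\cL^k)' .
\]
Thus $\sRes\cL^k=0$ for all $k$. If the highest term of $\cL$ with an odd power
of $D$ were $bD^{1-2m}$, we would have $\sRes\cL^m=mb$. So $\cL$ is a series in
$\pa$ alone. Write $\Gamma=ED+F$, where $E-1$ and $F$ are series in $\pa$ of
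negative order. The vanishing of the $D$-part of $\Gamma^2$ reads
$E(DE)+[F,E]=0$. The leading coefficient of $E-1$ is then annihilated by $D$,
and so $E=1$.

\medskip
Second, $\alpha_1$ determines $\Gamma$ and obeys a constraint. Write
$\cL=\pa+\sum_{j\ge1}w_j\pa^{-j}$, so that $w_1=(D\alpha_1)$. The equations
$\pa_kw_1=(-1)^{k+1}(\Res\cL^k)'$ determine every $\Res\cL^k$. Now $\Res\cL^k$
is $kw_k$ plus a differential polynomial in the earlier $w_j$. Likewise $w_k$ is
$(D\alpha_k)$ plus a differential polynomial in the earlier $\alpha_j$. So all
the $\alpha_k$ are determined.

With $h=\Res\cL^2=w_1'+2w_2$, the low order equations are
\begin{gather*}
-\pa_2w_1=h' ,\qquad
-\pa_2w_2=w_2''+2w_3'+2w_1w_1'+2[w_1,w_2],\\
\pa_3w_1=(w_1''+3w_2'+3w_3+3w_1^2)' .
\end{gather*}
Eliminating $w_3$ gives the noncommutative KP equation
\begin{equation}
4\pa_3w_1-w_1'''+3\pa_2h=12\big((w_1'+w_2)w_1-w_1w_2\big)
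=6(w_1^2)'+6[h,w_1] .\label{KP}
\end{equation}
When $[h,w_1]=0$, its derivative is
\begin{equation}
{\cal K}(w_1)=6(w_1^2)'',\qquad {\cal K}=4\pa\pa_3-\pa^4-3\pa_2^2 ,\label{KP2}
\end{equation}
and this does not depend on the sign of $t_2$.

\medskip
Third, let $p\ge2$ and write $P=\pa+v_1D^{-1}+v_2D^{-2}+\cdots$. Then
$pv_1=u_{2p-3}$ and $pv_2=u_{2p-4}$. The weight $3$ part of $\cF^0$ is spanned
by $v_1$. Hence $w_1=b\otimes c$, where $b=(Dv_1)$ and $c\in\cB$ is even. From
$\pa_2v_1=(\sRes P^2)'$ we get $h=-(D\,\sRes P^2)\otimes c$. Thus (\ref{KP2})
applies, and
\begin{equation}
{\cal K}(b)\otimes c=6(b^2)''\otimes c^2 .\label{c}
\end{equation}

We now work modulo the ideal of $\cF$ generated by the odd elements, which is
stable under all the $\pa_k$. Write an even operator as $X=X_0+X_1D$, with
$X_0,X_1$ series in $\pa$, so that $X_1$ has odd coefficients. Direct
multiplication shows that, modulo this ideal, both $X\mapsto X_0$ and
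$X\mapsto X_0+(DX_1)$ are homomorphisms. They commute with the $\pa_k$ and with
the projections $\pm$. They therefore send $P$ to two ordinary KP operators,
whose residues are $v_2$ and $v_2+b$. Subtracting the two equations (\ref{KP2})
gives
\[
{\cal K}(b)\equiv6(2v_2b+b^2)'' .
\]
The fields $v_2$ and $b$ are differentially independent in the quotient. The
coefficient of $v_2''b$ in (\ref{c}) then gives $c=0$. So $\alpha_1=0$, and
$\Gamma=D$ by the second step.

\medskip
Fourth, let $p=1$. The entries of $\Psi\Phi$ form a basis of the weight $3$ part
of $\cF^0$. Hence $\alpha_1=\rho(\Psi\Phi)$ for a unique even linear map
$\rho:\End V_2\to\cB$. The first two coefficients of $\Lambda^2$ are
\[
\omega_1=(D(\Psi\Phi)),\qquad \omega_2=-(D(\Psi\Phi'))+(\Psi\Phi)^2 .
\]
We have $w_1=\rho(\omega_1)$. The equation $-\pa_2w_1=(w_1'+2w_2)'$, which holds
for $\Gamma$ and for $\Lambda$, then gives $w_2=\rho(\omega_2)$. Both pairs
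satisfy (\ref{KP}), whose left side is linear. With
$\beta(X,Y)=\rho(XY)-\rho(X)\rho(Y)$, it follows that
\[
\beta(\omega_1'+\omega_2,\,\omega_1)=\beta(\omega_1,\,\omega_2) .
\]
In this equation, $(D^3\psi_i)$ occurs only through the term $(D^3\Psi)\Phi$ of
$\omega_1'$. The monomials $(D^3\psi_i)\,\phi_j\,\psi_k\,(D\phi_l)$ are linearly
independent, and their coefficients are $\pm\beta(e_{ij},e_{kl})$. So $\beta=0$,
and $\rho$ is a homomorphism. The operator $D+\rho(\Psi\pa^{-1}\Phi)$ then solves
(\ref{G}) and has the same $\alpha_1$ as $\Gamma$. By the second step it equals
$\Gamma$, which completes the proof.

\head{7. Conclusion:}

The fermionic Lax operator of the sAKNS hierarchy is the simplest instance of a
duality shared by all the hierarchies (\ref{L}). The two descriptions arise by
solving one linear problem for one or the other of its unknowns, and the
conjectured residue identity is the $p=1$ case of a relation between a density
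and its flux. For $p=1$, the moments of $\Lambda$ give the dressing operator of
$L$ and, through it, every nonlocal charge $Q_n$. This settles the three
questions on the fermionic operator raised in [5], for matrix as well as scalar
superfields.

The uniqueness suggested in [5] holds in the precise form of section 6, where
$L$ is scalar and the fermionic operator is monic, local and homogeneous.
Locality cannot be dropped, as the root $L^{1/2}$ shows. We have not attempted
the classification for matrix $L$, nor an analogue of (\ref{Q}) for $p\ge2$.

\head{References:}

\begin{enumerate}
\item V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972).
\item M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, Phys. Rev. Lett.
{\bf 31}, 125 (1973).
\item H. Aratyn and C. Rasinariu, Phys. Lett. {\bf B391}, 99 (1997),
hep-th/9608107.
\item Yu. I. Manin and A. O. Radul, Comm. Math. Phys. {\bf 98}, 65 (1985).
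\item H. Aratyn and A. Das, {\it The sAKNS Hierarchy}, solv-int/9710026.
\item H. Aratyn, A. Das and C. Rasinariu, {\it Zero Curvature Formalism for
Supersymmetric Integrable Hierarchies in Superspace}, hep-th/9704119.
\item P. Dargis and P. Mathieu, Phys. Lett. {\bf A176}, 67 (1993).
\item J. C. Brunelli and A. Das, Phys. Lett. {\bf B354}, 307 (1995),
hep-th/9504030.
\item M.-H. Tu and J.-C. Shaw, {\it Hamiltonian Structures of Generalized
Manin-Radul Super KdV and Constrained Super KP Hierarchies}, solv-int/9812017.
\item H. Aratyn, E. Nissimov and S. Pacheva, solv-int/9801021 and
solv-int/9808004.
\item E. Nissimov and S. Pacheva, {\it Symmetries of Supersymmetric Integrable
Hierarchies of KP Type}, nlin/0102010.
\item J. O. Madsen and J. L. Miramontes, {\it Non-local Conservation Laws and
Flow Equations for Supersymmetric Integrable Hierarchies}, hep-th/9905103.
\item F. Delduc, O. Lechtenfeld and A. S. Sorin, {\it $N=2$ Supersymmetric
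Unconstrained Matrix GNLS Hierarchies are Consistent}, arXiv:0708.1125.
\item H. Aratyn, E. Nissimov and S. Pacheva, {\it A New ``Dual'' Symmetry
Structure of the KP Hierarchy}, solv-int/9712012.
\item E. Nissimov and S. Pacheva, {\it Gauging of Geometric Actions and
Integrable Hierarchies of KP Type}, hep-th/0009194.
\item S. Carpentier, A. De Sole, V. G. Kac, D. Valeri and J. van de Leur,
arXiv:1909.03301.
\item M. R. Adams, J. Harnad and J. Hurtubise, Lett. Math. Phys. {\bf 20}, 299
(1990).
\item L. A. Dickey, {\it Soliton Equations and Hamiltonian Systems}, World
Scientific (1991).
\item M. Adler, Invent. Math. {\bf 50}, 219 (1979).
\end{enumerate}

\end{document}
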